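\documentclass[11pt]{article}

\usepackage[a4paper,margin=0.91in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{Small complete solution-free sets for linear equations\\ in cyclic groups and vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\nc}{\|c\|}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\begin{document}
\maketitle

\begin{abstract}
Fix a linear equation in $k\ge3$ variables. A set is complete solution-free if it contains no non-trivial solution and is maximal with this property. In a structure with $N$ elements, counting shows that such a set has at least $cN^{1/(k-1)}$ elements, while random greedy methods lead to the order $(N\log N)^{1/(k-1)}$.

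We prove that the counting bound gives the true order of magnitude for every linear equation that does not split into two translation invariant equations. For invariant equations of this kind, we construct complete solution-free sets of size $O(N^{1/(k-1)})$ in every interval of integers, in every cyclic group, and in every vector space $\F_p^n$ over which the equation still does not split. The constant depends on the equation alone. For non-invariant equations we obtain the same bound in every cyclic group of order coprime to the coefficients.
\end{abstract}

\section{Introduction}

Let $k\ge3$, let $c_1,\dots,c_k$ be non-zero integers with greatest common divisor $1$, and consider the equation
\[
E:\qquad c_1x_1+\dots+c_kx_k=0 .
\]
Following Ruzsa \cite{Ruzsa1993}, we call $E$ \emph{invariant} if $c_1+\dots+c_k=0$. An invariant equation has \emph{genus one} if no non-empty proper subfamily of its coefficients has sum zero. Examples are $x+y=2z$, which defines $3$-term progressions, the equation $x_1+\dots+x_{k-1}=(k-1)x_k$, and more generally every invariant equation with a single negative coefficient. The largest size of a set without non-trivial solutions has been studied since the work of Behrend \cite{Behrend1946} and Roth \cite{Roth1953}; see \cite{Ruzsa1993} for general equations.

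We study the smallest size of such a set that cannot be enlarged. Throughout the paper, $E$ is either of genus one or non-invariant. In the first case the constant solutions are called \emph{trivial}. In the second case no solution is trivial.

\begin{definition}
A subset of an abelian group is \emph{$E$-free} if it contains no non-trivial solution of $E$. It is \emph{complete} in a set $X$ if it is a maximal $E$-free subset of $X$. We write $a(E,X)$ for the minimum size of a complete $E$-free set in $X$.
\end{definition}

Every element outside a complete set forms a solution with at most $k-1$ of its elements. In the structures considered here this gives
\begin{equation}\label{eq:count}
a(E,X)\gg |X|^{1/(k-1)}
\end{equation}
for large $X$; see Proposition~\ref{prop:basic}. The basic question, as for complete caps in finite geometry, is whether the counting bound is attained.

This is known for some equations in three variables. Haviv and Levy \cite{HavivLevy} constructed complete sum-free sets of size $O(\sqrt m)$ in $\Z_m$. Csajb\'ok and Nagy \cite{CN1} introduced the problem for progressions and for other coefficient vectors. In \cite{CN2} they found complete $3$-AP-free sets of size less than $2\sqrt m$ in $\Z_m$, and of size $O_{p,\varepsilon}(n^{1+\varepsilon}p^{n/2})$ in $\F_p^n$. For $p=3$ the order $3^{n/2}$ is attained, by Grace and Voloch \cite{GV}. The constructions for progressions depend on the particular equation, through a binary numeral system or a quadratic identity.

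The general methods are probabilistic, and they lose a logarithm. Bennett and Bohman \cite{BB} analysed the random greedy algorithm in sparse regular hypergraphs. Schillewaert and Verstra\"ete \cite{SV} recently proved that such hypergraphs have maximal independent sets of the size which this analysis predicts. For an equation in $k$ variables in a group of order $N$, that size has order $(N\log N)^{1/(k-1)}$. Our first main theorem removes the logarithm for all equations of genus one. For $k\ge4$ we know of no such equation for which the order of magnitude had been determined.

\begin{theorem}\label{thm:cyclic}
Let $E$ have genus one. There is a constant $C_E$ such that, for every $m\ge1$,
\[
a(E,\{1,\dots,m\})\le C_E\,m^{1/(k-1)}
\qquad\text{and}\qquad
a(E,\Z_m)\le C_E\,m^{1/(k-1)} .
\]
\end{theorem}

Non-invariant equations turn out to be much easier.

\begin{theorem}\label{thm:noninv}
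Let $E$ be non-invariant. There is a constant $C_E$ such that $a(E,\Z_m)\le C_E\,m^{1/(k-1)}$ for every $m$ coprime to $c_1\cdots c_k$.
\end{theorem}

Together with \eqref{eq:count}, these results determine the order of $a(E,\Z_p)$, for primes $p$, for every linear equation whose coefficients cannot be divided into two non-empty groups of sum zero. The equations left out, such as the Sidon equation, have their coefficient vectors in finitely many subspaces of codimension two.

For an equation of genus one, call a prime \emph{admissible} if it divides no sum $\sum_{i\in I}c_i$ with $\emptyset\ne I\subsetneq\{1,\dots,k\}$. This says that $E$ still has genus one modulo that prime. In vector spaces our bound is uniform in both the field and the dimension.

\begin{theorem}\label{thm:vector}
Let $E$ have genus one. There is a constant $C_E$ such that
\[
a(E,\F_p^n)\le C_E\,p^{n/(k-1)}
\]
for every admissible prime $p$ and every $n\ge1$.
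\end{theorem}

The special case $x+y=2z$ is the bound asked for in \cite[Problem~5.1]{CN1}.

The proofs are organized as follows. Section~\ref{sec:prelim} shows that an equation of genus one has free sets exceeding the counting bound by a power. In Section~\ref{sec:general} we use this surplus twice. It provides check digits, with which a large group can be factored exactly into $k-1$ sets that are essentially $E$-free. The factorization covers the group with no logarithmic loss. The surplus also provides a group of bounded size which excludes every solution that the covering does not force. A third, bounded coordinate arranges that the remaining solutions would contradict the uniqueness of the factorization. Section~\ref{sec:cyclic} treats intervals and cyclic groups, and Section~\ref{sec:vector} treats vector spaces.

Several ingredients have predecessors. Digit constructions of large free sets appear in \cite{Ruzsa1993}. Factorizations by digit positions are classical \cite{deBruijn}, and digit sets underlie the cyclic constructions of \cite{CN1,CN2}. Two punctured coordinate axes are used for saturation in \cite{CN1}. Random lifts, and the idea of covering everything outside a small set and then completing arbitrarily, come from Ruzsa's small maximal Sidon set \cite{Ruzsa1998}.

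\section{Covering and completeness}\label{sec:prelim}

We put $s=k-1$, $[k]=\{1,\dots,k\}$, $\nc=\sum|c_i|$ and $\sigma_I=\sum_{i\in I}c_i$. We write \emph{free} for $E$-free. Intervals are sets of integers unless stated otherwise, and implied constants may depend on $E$. A set $A$ \emph{covers} $x$ if some solution of $E$ has $x$ in one position and elements of $A$ in the other $s$ positions.

\begin{proposition}\label{prop:basic}
Let $X$ be a finite subset of an abelian group $G$.
\begin{enumerate}
\item If $A\subseteq X$ is free and covers all but $u$ elements of $X$, then $a(E,X)\le|A|+u$.
\item If multiplication by each non-zero $\sigma_I$ is at most $\nc$-to-one on $G$, then $|X|\ll(a(E,X)+1)^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), extend $A$ to a complete set. No covered element outside $A$ can be added.

For (ii), let $A$ be complete and let $x\in X\setminus A$. Some non-trivial solution has $x$ in a non-empty set $I$ of positions and elements of $A$ elsewhere. Suppose that $\sigma_I=0$. Then $I\ne[k]$, as the solution is non-trivial, and so $E$ is non-invariant. Replacing $x$ by an element of $A$ gives a solution in $A$, a contradiction. Thus $\sigma_I\ne0$, and $I$ together with the other entries determines $x$ up to $\nc$ choices.
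\end{proof}

The hypothesis of (ii) holds in $\Z$, in $\Z_m$, and in $\F_p^n$ for admissible $p$.

\subsection{Free sets above the counting bound}

From here to the end of Section~\ref{sec:general}, $E$ has genus one. Thus translates and direct products of free sets are free. A finite field is \emph{admissible} if its characteristic is. We use the following extension of a theorem of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS}.

\begin{theorem}[Duke, Lefmann and R\"odl \cite{DLR}]\label{thm:DLR}
Let $k\ge3$ and let $t$ be large in terms of $k$. Suppose that a $k$-uniform hypergraph on $n$ vertices has maximum degree at most $t^{k-1}$, and that any two edges share at most one vertex. Then it has an independent set of size $\gg_k (n/t)(\log t)^{1/(k-1)}$.
\end{theorem}

\begin{lemma}\label{lem:large}
There is $\eta>0$ such that, for all large $N$, the interval $[0,N)$ contains a free set of size at least $N^{1/s+\eta}$. The same holds for large prime fields of order $N$. It also holds, with $\eta$ depending on $p$, for large fields of order $N$ and fixed admissible characteristic $p$.
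\end{lemma}

\begin{proof}
We first show that an admissible field of large order $q$ has a free set with more than $q^{1/s}$ elements. Put $\varepsilon=1/(4s^2)$ and $n=q^{1/s+\varepsilon}$, and select each element independently with probability $n/q$. Call a $k$-set an edge if some ordering of it is a solution. The expected number of selected edges is at most $n^k/q=nq^{s\varepsilon}$.

A non-constant solution with $v\le s$ distinct values satisfies a non-zero linear equation in these values. So the expected number of such solutions is $O(n^s/q)=o(n)$. Two distinct edges with at least two common points span at most $2s$ points and impose two independent equations. So the expected number of such pairs is $O(n^{2s}/q^2)=O(q^{1/(2s)})=o(n)$.

Take a selection with at least $n/2$ points in which these three counts are at most a constant times their expectations. Delete a point from each configuration of the last two kinds, and delete the points of degree above $Cq^{s\varepsilon}$, where $C$ is a large constant. At least $n/4$ points remain. Theorem~\ref{thm:DLR} gives a free set of size $\gg(q\log q)^{1/s}$.

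Now fix one large prime $q$ and a set $D\subseteq[0,q)$ which is free modulo $q$, with $|D|>q^{1/s}$. The integers with $d$ digits in base $q$, all in $D$, form a free set. Indeed, the last digits of a solution agree, and we may subtract them and divide by $q$. This proves the first assertion. The second follows because a free subset of $[0,N/\nc)$ is free modulo $N$. For the third, take Cartesian powers of a free set in one large field of characteristic $p$.
\end{proof}

\section{The general construction}\label{sec:general}

\subsection{Frames}

\begin{definition}
Let $F$ be a finite abelian group of order coprime to $c_1\cdots c_k$. A \emph{$C$-frame} in $F$ consists of sets $Z_1,\dots,Z_s$ of size $|F|^{1/s}$, each containing $0$, such that
\begin{enumerate}
\item each $Z_j$ is a union of at most $C$ free sets;
\item for all integers $\lambda_1,\dots,\lambda_s$ coprime to $|F|$, every element of $F$ has a unique representation $\lambda_1z_1+\dots+\lambda_sz_s$ with $z_j\in Z_j$.
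\end{enumerate}
\end{definition}

The condition $0\in Z_j$ can always be arranged by translation, so we ignore it in the next proof.

\begin{lemma}\label{lem:frame}
There is a prime $b>\nc$, depending only on $E$, with the following properties. Put $B=b^s$ and $F_1=\Z_{B^{d_1}}\times\dots\times\Z_{B^{d_t}}$, where $t,d_1,\dots,d_t\ge1$. Let $p$ be admissible and let $u\ge1$.
\begin{enumerate}
\item $\F_p^{su}$ has a $p$-frame.
\item $F_1$ has a $b^t$-frame.
\item If $\sum_l(d_l-1)\ge\log_2p$, then $F_1\times\F_p^{su}$ has a $b^t$-frame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The curve $\{(y,y^2,\dots,y^s):y\in\F_p\}$ is free. Indeed, a solution satisfies $\sum c_iy_i^\nu=0$ for $0\le\nu\le s$, and it has at most $s+1$ distinct values $y_i$. By Vandermonde's determinant, the coefficients attached to each value sum to zero in $\F_p$. Hence there is only one value.

Let $Y_j$ consist of the vectors
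\[
(\underbrace{0,\dots,0}_{j-1},\ y_0,y_0^2,\dots,y_0^s,\ \dots,\ y_{u-2},y_{u-2}^2,\dots,y_{u-2}^s,\ y_{u-1},\ \underbrace{0,\dots,0}_{s-j}),
\qquad y_l\in\F_p .
\]
Fixing $y_{u-1}$ gives a free subset. The variable $y_l$ of $Y_j$ first occurs in coordinate $sl+j$, and it occurs there linearly. So each coordinate introduces exactly one of the $su$ variables. The equation $\sum\lambda_jz_j=x$ can therefore be solved uniquely, one coordinate at a time.

(ii) We need a substitute for the curve. Let $b$ be a large prime. Take a free set in $[0,\lfloor b/\nc^2\rfloor)$ from Lemma~\ref{lem:large}, and multiply it by $\nc$. We obtain a free set $T\subseteq[0,b)$ with $|T|\ge b^{1/s+\eta/2}$ and with the following property:
\begin{equation}\label{eq:T}
\tau_i\in T,\quad|\kappa|<\nc,\quad\kappa+\sum c_i\tau_i\equiv0\pmod b
\quad\Longrightarrow\quad\kappa=0,\quad\tau_1=\dots=\tau_k .
\end{equation}
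Indeed, $|\kappa+\sum c_i\tau_i|<b$, and $\nc$ divides every $\tau_i$.

A random translate of $T$ by an element of $(-b,b)$ contains a given point of $[0,b)$ with probability at least $|T|/(2b)$. Hence $[0,b)$ can be partitioned into $O(b\log b/|T|)$ free sets of integers. For large $b$ their number is at most $|T|^{s-1}/2$. Assign distinct vectors $(\tau_1,\dots,\tau_{s-1})\in T^{s-1}$ to the pairs formed by a part and a bit $\beta\in\{0,1\}$. For $y\in[0,b)$ define the word
\[
w_\beta(y)=y+\tau_1b+\dots+\tau_{s-1}b^{s-1}\in[0,B),
\]
using the vector assigned to the part of $y$ and to $\beta$.

These $2b$ words are distinct, and they form a free set modulo $B$. To see this, let $y_1,\dots,y_k$ be the lowest digits of a solution. Then $\sum c_iy_i=\kappa b$ with $|\kappa|<\nc$. Applying \eqref{eq:T} to the other digits in turn shows that $\kappa=0$ and that these digits agree. So the bits agree and the $y_i$ lie in one part. As $\sum c_iy_i=0$, they are equal.

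For $\omega=(\omega_0,\dots,\omega_{d-2})\in\{0,1\}^{d-1}$ let
\[
Z_j(\omega)=\Bigl\{b^{j-1}\Bigl(\sum_{l=0}^{d-2}w_{\omega_l}(y_l)B^l+y_{d-1}B^{d-1}\Bigr):\ y_l\in[0,b)\Bigr\}\subseteq\Z_{B^d}.
\]
For fixed $j$ these sets are pairwise disjoint, since the digits of an element determine its words. The elements of $\bigcup_\omega Z_j(\omega)$ with a given $y_{d-1}$ form a free set. Indeed, a solution yields a congruence modulo $B^{d-1}$ between the inner sums, and their words agree one after another, starting from the lowest.

The variable $y_l$ of $Z_j(\omega)$ is the digit of $b^{sl+j-1}$, and it does not affect lower digits. So, whichever strings $\omega$ are used for the different $j$, the equation $\sum\lambda_jz_j=x$ can be solved uniquely modulo $b,b^2,\dots,b^{sd}$ in turn.

Taking products, we get sets $Z_j(\omega)\subseteq F_1$, indexed by strings of $\sum(d_l-1)$ bits, with the same properties. Now $\bigcup_\omega Z_j(\omega)$ is a union of $b^t$ free sets. Any fixed $\omega$ proves (ii).

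(iii) For $y\in Y_j$ let $\omega(y)$ be a string which depends only on the last variable $y_{u-1}$ and determines it. Put
\[
Z_j=\{(z,y):y\in Y_j,\ z\in Z_j(\omega(y))\}.
\]
Unique representation follows by solving first in $\F_p^{su}$ and then in $F_1$. Consider a solution in $Z_j$ whose first components lie in one of the $b^t$ free sets. These components are equal, so the strings $\omega(y)$ are equal, and so are the last variables. By (i), the second components are equal too.
\end{proof}

\subsection{Labels}

A covered element will always occupy position $1$ or position $2$ of the equation. A \emph{class} is a pair $\alpha=(r,j)\in\{1,2\}\times[s]$. We call $r$ its \emph{role} and $j$ its \emph{type}. For each class $\alpha=(r,j)$ fix classes $\alpha_i$, $i\in[k]\setminus\{r\}$, such that
\begin{equation}\label{eq:scheme}
\alpha_{3-r}=(3-r,j),\qquad\text{and each type occurs exactly once among the }\alpha_i .
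\end{equation}

\begin{lemma}\label{lem:labels}
Let $D\ge1$, and let $\K$ be an admissible field whose order is large in terms of $E$ and $D$. Let $\Delta=-\Delta\subseteq\K$ with $|\Delta|\le D$. There are disjoint sets $S_\alpha\subseteq\K$, one for each class, whose union $S$ has the following properties.
\begin{enumerate}
\item No two distinct elements of $S$ differ by an element of $\Delta$.
\item For every class $\alpha=(r,j)$ and every $\gamma\in\K$ there are $\gamma_i\in S_{\alpha_i}$, $i\ne r$, such that
\[
c_r\gamma+\sum_{i\ne r}c_i\gamma_i=0
\]
and the following holds. If $\rho$ is a permutation of $[k]$, $\gamma'\in S$ and
\[
c_{\rho(r)}\gamma'+\sum_{i\ne r}c_{\rho(i)}\gamma_i=0,
\]
then the vectors $(c_{\rho(i)})_{i\in[k]}$ and $(c_i)_{i\in[k]}$ are proportional over $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Colour the elements of $\K$ independently and uniformly, each with a class or with the colour ``blank''. Let $S_\alpha$ consist of the elements $\gamma$ of colour $\alpha$ for which $\gamma+\delta$ is blank for all $\delta\in\Delta\setminus\{0\}$. Then (i) holds.

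Fix $\alpha$ and $\gamma$. On the affine space $\mathcal H=\{(\gamma_i)_{i\ne r}:\sum c_i\gamma_i=-c_r\gamma\}$ consider the functions
\[
\gamma_i,\qquad\gamma_i+\delta\quad(\delta\in\Delta\setminus\{0\}),\qquad f_\rho=-c_{\rho(r)}^{-1}\sum_{i\ne r}c_{\rho(i)}\gamma_i ,
\]
where $\rho$ runs over the permutations for which the two vectors are not proportional. A linear form is constant on $\mathcal H$ only if its coefficient vector is a multiple of $(c_i)_{i\ne r}$. Since $s\ge2$, no $\gamma_i$ is constant. No $f_\rho$ is constant either: by invariance, proportionality in the positions $i\ne r$ extends to position $r$. The forms $\gamma_i-\gamma_{i'}$, $i\ne i'$, and $f_\rho-\gamma_i$ are non-zero and have coefficient sum $0$, whereas $\sum_{i\ne r}c_i\ne0$. So they are not constant.

It follows that at all but a proportion $O_D(1/|\K|)$ of the points of $\mathcal H$, each $\gamma_i$ differs from the value of every other listed function. Also, a given element of $\K$ is among the values at a proportion $O_D(1/|\K|)$ of the points. So we can greedily select $\gg_D|\K|$ points at which each $\gamma_i$ differs from all other values, and whose sets of values are pairwise disjoint.

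Call a selected point successful if each $\gamma_i$ has colour $\alpha_i$ and all other values are blank. These events are independent, and their probabilities are bounded below in terms of $E$ and $D$. A successful point satisfies (ii). The probability that there is none is exponentially small in $|\K|$, and there are only $2s|\K|$ pairs $(\alpha,\gamma)$.
\end{proof}

Call the pair $(\alpha,\gamma)$ \emph{allowed} if $\gamma\notin S\setminus S_\alpha$. Call $\gamma$ \emph{$r$-allowed} if $(\alpha,\gamma)$ is allowed for some class $\alpha$ of role $r$. We shall use the following consequence of (i):
\begin{equation}\label{eq:allowed}
\text{if }\gamma^{(1)}-\gamma^{(2)}\in\Delta\cup\{0\},\text{ then }\gamma^{(r)}\text{ is $r$-allowed for some }r\in\{1,2\}.
\end{equation}
Indeed, if $\gamma^{(1)}$ is not $1$-allowed, then it lies in some $S_{(2,j)}$. Then $\gamma^{(2)}$ either equals $\gamma^{(1)}$ or lies outside $S$.

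\subsection{Separating coordinates}

Let $\cE$ be a finite set, whose elements we call \emph{states}. Suppose that we are given a family of \emph{teams}. Each team consists of a role $r\in\{1,2\}$ and $s$ distinct states $e_i$, $i\in[k]\setminus\{r\}$. We want each team to cover, and every combination of states that contains no team to be free of non-trivial solutions.

The next lemma is stated so that it also takes care of carries. Let $\pi:\Lambda\to\Theta$ be a homomorphism of abelian groups and let $\Omega\subseteq\Lambda$. Call $w\in\Lambda$ \emph{$r$-reachable} if, whenever $\theta_i\in\Theta$ satisfy $\sum_{i\ne r}c_i\theta_i=\pi(w)$, there are $\delta_i\in\Omega$ with $\pi(\delta_i)=\theta_i$ and $\sum_{i\ne r}c_i\delta_i=w$.

\begin{lemma}[Separation]\label{lem:separation}
Given the states, the teams and an integer $H$, there is a finite product $\Theta$ of admissible fields with the following property. Let $\pi:\Lambda\to\Theta$ be a homomorphism. Let $\Omega\subseteq\Lambda$ have exactly $h$ elements above each point of $\Theta$, where $1\le h\le H$. Then there are sets $D_e\subseteq\Omega$, $e\in\cE$, such that:
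\begin{enumerate}
\item if $\delta_i\in D_{e_i}$ for $i\in[k]$ and $\sum c_i\pi(\delta_i)=0$, then either $\{e_1,\dots,e_k\}$ contains all states of a team, or $e_1=\dots=e_k$ and $\delta_1=\dots=\delta_k$;
\item for each team $(r,(e_i)_{i\ne r})$, the set $\sum_{i\ne r}c_iD_{e_i}$ contains every $r$-reachable element.
\end{enumerate}
The fields may be taken to have distinct prime orders above any given bound. Alternatively, they may all be taken of a given admissible characteristic.
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:large} and fix an integer $V>1/\eta$. A \emph{copy} of the state $e$ is a pair $(e,v)$ with $v\in[V]$. For each $Q\subseteq\cE$ containing no team, choose a field $\K_Q$ and an injection $\xi_Q$ from the set of all copies onto a free subset of $\K_Q$. Then choose a field $\K_0$ of much larger order $P$, and a free set $T\subseteq\K_0$ with $|T|\ge P^{1/s+\eta}$. Put
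\[
\Theta=\K_0\times\prod_Q\K_Q .
\]
In this proof, implied constants may depend on everything chosen before $\K_0$.

For each copy $f=(e,v)$, choose a uniformly random affine bijection $g_f$ of $\K_0$. For $u\in T$, choose $\delta_{f,u}$ uniformly among the elements of $\Omega$ whose image has
\[
\K_0\text{-coordinate }g_f(u),\qquad\K_Q\text{-coordinate }\xi_Q(f)\ \text{ for every }Q\ni e .
\]
All these choices are made independently. Let $D_e=\{\delta_{(e,v),u}:v\in[V],\ u\in T\}$.

Property (i) always holds. If $Q=\{e_1,\dots,e_k\}$ contains no team, then the $\K_Q$-coordinate shows that all $\delta_i$ come from a single copy $f$. As $g_f(T)$ is free, the $\K_0$-coordinate shows that they come from a single $u$.

For (ii), fix a team, an $r$-reachable $w$ and $v\in[V]$, and put $f_i=(e_i,v)$. Let $X$ count the tuples $\mathbf u=(u_i)_{i\ne r}\in T^s$ with $\sum c_i\delta_{f_i,u_i}=w$. This event has the same probability $\varrho$ for every $\mathbf u$. For each $Q$, some state of the team lies outside $Q$. Hence $\sum c_i\pi(\delta_{f_i,u_i})$ is uniform on $\Theta$, and reachability gives
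\[
\varrho\ge H^{-s}|\Theta|^{-1}\gg 1/P,\qquad\mathbb EX=\varrho|T|^s\gg P^{s\eta}.
\]

For $u\ne u'$, the pair $(g_f(u),g_f(u'))$ is uniform on the ordered pairs of distinct elements of $\K_0$. So if $\mathbf u$ and $\mathbf u'$ differ in every position, both events occur with probability at most $(P/(P-1))^s\varrho^2$. There are at most $s|T|^{2s-1}$ other pairs with $\mathbf u\ne\mathbf u'$. For such a pair, pick $i$ with $u_i\ne u_i'$, and condition on all the elements involved except $\delta_{f_i,u_i'}$. Its $\K_0$-coordinate is still uniform on $P-1$ values. So both events occur with probability at most $\varrho/(P-1)\ll\varrho^2$. By Chebyshev's inequality,
\[
\mathbb P(X=0)\ll\frac1{\mathbb EX}+\frac1P+\frac1{|T|}\ll P^{-\eta}.
\]

The $V$ values of $v$ give independent trials, so $w$ is missed with probability $O(P^{-V\eta})$. Above each point of $\Theta$ there are at most $H^s$ reachable elements, as one sees by fixing the $\theta_i$. Hence there are $O(P)$ pairs of a team and a reachable element. Since $V\eta>1$, property (ii) holds with positive probability when $P$ is large.
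\end{proof}

\subsection{Combining the three parts}

Fix integers $C_0,D,H$ and a field $\K$ as in Lemma~\ref{lem:labels}. As states we take the quadruples
\[
(\alpha,\gamma,i,\nu),\qquad\alpha=(r,j)\text{ a class},\quad\gamma\in\K,\quad i\in[k]\setminus\{r\},\quad\nu\in\{0,1,\dots,C_0\}.
\]
A team of role $r$ consists of states $e_i=(\alpha,\gamma,i,\nu_i)$, $i\ne r$, with a common $\alpha$ of role $r$ and a common $\gamma$, such that \emph{at least two of the $\nu_i$ are non-zero}. Let $\Theta$ be given by Lemma~\ref{lem:separation}. It depends only on $E,C_0,H$ and $\K$.

We now assume that the following objects are given.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item A group $F$ with a $C_0$-frame $Z_1,\dots,Z_s$. Either $\K$ has prime order greater than $2\nc^2$, or $\K$ and $F$ are vector spaces over the same prime field.
\item An abelian group $\widetilde G$ and a surjective homomorphism $(\ell,\varphi,\pi):\widetilde G\to\K\times F\times\Theta$. We put $\Lambda=\ker\ell\cap\ker\varphi$.
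\item A set $\cR\subseteq\ker\pi$ with exactly one element above each point of $\K\times F$, and a set $\Omega\subseteq\Lambda$ with exactly $h$ elements above each point of $\Theta$, where $1\le h\le H$.
\item A set $\Delta$, together with sets $S_\alpha$ as in Lemma~\ref{lem:labels}.
\end{enumerate}

\begin{proposition}\label{prop:main}
There are a free set $A\subseteq\cR+\Omega$ and a set $F_0\subseteq F$, both of size at most $C|F|^{1/s}$, where $C$ depends only on $E,C_0,H,\K$, with the following property. Let $r\in\{1,2\}$ and $w\in\widetilde G$. Suppose that
\begin{enumerate}
\item $-\ell(w)/c_r$ is $r$-allowed and $\varphi(w)\notin F_0$;
\item every element of $\Lambda$ of the form $w-\sum_{i\ne r}c_iy_i$, with $y_i\in\cR$, is $r$-reachable.
\end{enumerate}
Then $w=\sum_{i\ne r}c_ix_i$ for some distinct elements $x_i\in A$.
\end{proposition}

\begin{proof}
Partition each $Z_j$ into free sets $Z_{j,0}=\{0\},Z_{j,1},\dots,Z_{j,C_0}$, some of which may be empty. Put $\mu_1=c_2$ and $\mu_2=-c_1$, so that
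\begin{equation}\label{eq:mu}
c_1\mu_1+c_2\mu_2=0 .
\end{equation}
For each pair $(\alpha,\gamma)$ fix elements $\gamma_i$ as in Lemma~\ref{lem:labels}(ii). Take the sets $D_e$ from Lemma~\ref{lem:separation}. For a state $e=(\alpha,\gamma,i,\nu)$ with $\alpha_i=(r',j')$, define
\[
A_e=\{y+\delta:\ y\in\cR,\ \ell(y)=\gamma_i,\ \varphi(y)\in\mu_{r'}Z_{j',\nu},\ \delta\in D_e\}.
\]
Let $A$ be the union of the $A_e$ over the states for which $(\alpha,\gamma)$ is allowed. Let $F_0$ be the union of all the sets $c_i\mu_{r'}Z_{j'}$. Both have the required size. Since the $S_\alpha$ are disjoint, we have
\begin{equation}\label{eq:class}
x\in A,\quad\ell(x)\in S_{(r',j')}\quad\Longrightarrow\quad\varphi(x)\in\mu_{r'}Z_{j'} .
\end{equation}

First we show that $A$ is free. Consider a solution $x_i=y_i+\delta_i\in A_{e_i}$, $i\in[k]$. Then $\sum c_i\pi(\delta_i)=0$, so Lemma~\ref{lem:separation}(i) applies. Suppose that the states coincide and the $\delta_i$ coincide. Then the $\ell(y_i)$ are equal, and the $\varphi(y_i)$ form a solution in a free set. Hence the solution is trivial.

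Otherwise the states include a team, belonging to an allowed pair $(\alpha,\gamma)$ with $\alpha=(r,j)$. Choose a permutation $\rho$ such that, for $i\ne r$, the element $x_i'=x_{\rho(i)}$ has the $i$th state of the team. Put $x_r'=x_{\rho(r)}$. Then $\sum c_{\rho(i)}x'_i=0$ and $\ell(x_r')\in S$. By Lemma~\ref{lem:labels}(ii), the vectors $(c_{\rho(i)})$ and $(c_i)$ are proportional over $\K$.

If $\K$ has prime order greater than $2\nc^2$, they are proportional over $\mathbb Q$, with ratio $\pm1$. The ratio $-1$ would give two coefficients with sum zero, so the vectors are equal. Thus, in both cases of (A1),
\[
\sum_ic_i\ell(x_i')=0\qquad\text{and}\qquad\sum_ic_i\varphi(x_i')=0 .
\]
The first equation gives $\ell(x'_r)=\gamma$. As $(\alpha,\gamma)$ is allowed, $\gamma\in S_\alpha$. By \eqref{eq:class}, $\varphi(x_r')=\mu_rz'$ for some $z'\in Z_j$. By \eqref{eq:scheme} and \eqref{eq:mu}, the second equation takes the form
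\[
\lambda_1z_1+\dots+\lambda_sz_s=\lambda_jz',\qquad\lambda_j=c_{3-r}\mu_{3-r}=-c_r\mu_r .
\]
Here $z_l\in Z_l$ comes from the team member of type $l$, and every $\lambda_l$ is coprime to $|F|$. Uniqueness in the frame forces $z_l=0$ for all $l\ne j$. But at least two of the $z_l$ are non-zero, by the definition of a team. This contradiction shows that $A$ is free.

Now let $w$ satisfy (i) and (ii). Put $\gamma=-\ell(w)/c_r$, and take a class $\alpha$ of role $r$ with $(\alpha,\gamma)$ allowed. Write $\alpha_i=(r_i,j_i)$. The frame gives
\[
\varphi(w)=\sum_{i\ne r}c_i\mu_{r_i}z_i,\qquad z_i\in Z_{j_i,\nu_i}.
\]
As $\varphi(w)\notin F_0$, at least two of the $z_i$ are non-zero. So the states $e_i=(\alpha,\gamma,i,\nu_i)$ form a team. Let $y_i\in\cR$ lie above $(\gamma_i,\mu_{r_i}z_i)$. Then $w-\sum c_iy_i$ belongs to $\Lambda$, and it is $r$-reachable by (ii). So it equals $\sum c_i\delta_i$ with $\delta_i\in D_{e_i}$. The elements $x_i=y_i+\delta_i$ lie in $A$, and they are distinct because the $\gamma_i$ are.
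\end{proof}

\section{Complete $E$-free sets in intervals and cyclic groups}\label{sec:cyclic}

\subsection{Equations of genus one}

Two of the coefficients have the same sign. After reordering, and changing all signs if necessary, we may assume that $c_1,c_2<0$. Let $c^+$ be the sum of the positive coefficients. For $r\in\{1,2\}$, invariance gives $|c_r|\le c^+-1$ and $\gcd(c_i:i\ne r)=1$. Put
\[
J_N=[-N/2,\ (c^+-1/4)N].
\]

\begin{lemma}\label{lem:carry}
There is a constant $h_0\ge2$ with the following property. Let $N_0$ and $N\ge h_0N_0$ be positive integers, and put $h=\lfloor N/N_0\rfloor-1$. Let $r\in\{1,2\}$ and $w\in J_N$. If $v_i\in[0,2N_0)$ satisfy $\sum_{i\ne r}c_iv_i\equiv w\pmod{N_0}$, then there are $h_i\in[0,h)$ with
\[
\sum_{i\ne r}c_i(v_i+h_iN_0)=w .
\]
\end{lemma}

\begin{proof}
The integer $w'=(w-\sum c_iv_i)/N_0$ lies within $O(1)$ of the real interval $[-h/2,(c^+-1/4)h]$. Put $\varepsilon=1/(8\nc)$. As the $h_i$ range over the real interval $[\varepsilon h,(1-\varepsilon)h]$, the sum $\sum_{i\ne r}c_ih_i$ takes every value between $-7h/8$ and $(c^+-1/8)h$. So for large $h$ it takes the value $w'$. Round the $h_i$ to integers, and remove the bounded error using $\gcd(c_i:i\ne r)=1$. Each $h_i$ changes by $O(1)$, so it stays in $[0,h)$.
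\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Take $b$ and $B$ from Lemma~\ref{lem:frame}, and put
\[
C_0=b,\qquad D=(2\nc+1)^2,\qquad H=Bh_0 .
\]
Let $\K$ be a fixed large prime field, of order greater than $b$ and $2\nc^2$. Let $\Theta$ be a product of prime fields of distinct orders greater than $|\K|$. All these depend only on $E$.

We may assume that $m$ is large. For the interval, which we translate to $[0,m)$, put $N=m$. For the cyclic group put $N=\lfloor m/c^+\rfloor$. Choose $d$ such that $N_0=|\K||\Theta|B^d$ satisfies $h_0\le N/N_0<Bh_0$, and put $h=\lfloor N/N_0\rfloor-1$. Let $F=\Z_{B^d}$ and $\widetilde G=\Z$, and let $\ell,\varphi,\pi$ be the reduction maps. Then $\Lambda=|\K|B^d\Z$. Take
\[
\cR=|\Theta|\Z\cap[0,N_0),\qquad\Omega=\Lambda\cap[0,hN_0),\qquad
\Delta=\Bigl\{m\Bigl(\frac{\kappa}{c_1}-\frac{\kappa'}{c_2}\Bigr):|\kappa|,|\kappa'|\le\nc\Bigr\}\subseteq\K .
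\]
Proposition~\ref{prop:main} gives a free set $A\subseteq[0,N)$ with $|A|\ll m^{1/s}$.

Condition (ii) of the proposition holds for every $w\in J_N$. Indeed, given the $y_i$ and the $\theta_i$, lift $\theta_i$ to $\delta_i^0\in\Lambda\cap[0,N_0)$ and apply Lemma~\ref{lem:carry} to $v_i=y_i+\delta_i^0$. The elements $\delta_i=\delta_i^0+h_iN_0$ are the required lifts in $\Omega$. Moreover $|J_N|\ll|F|$, so only $O(m^{1/s})$ elements $w\in J_N$ have $\varphi(w)\in F_0$.

Consider first the interval. For $x\in[0,N)$, choose $r$ such that $\ell(x)$ is $r$-allowed, using \eqref{eq:allowed}. Then $w=-c_rx$ lies in $J_N$. Unless $\varphi(w)\in F_0$, the proposition shows that $A$ covers $x$. So all but $O(m^{1/s})$ elements are covered.

Now consider $\Z_m$. For $x_i\in[0,N)$ we have $|\sum c_ix_i|<c^+N\le m$, so $A$ stays free modulo $m$. The interval $J_N$ contains $m$ consecutive integers. For $x\in[0,m)$ and $r\in\{1,2\}$ we may therefore choose
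\[
w_r=-c_rx+\kappa_rm\in J_N,\qquad|\kappa_r|\le\nc .
\]
The elements $\gamma^{(r)}=-\ell(w_r)/c_r$ differ by an element of $\Delta$. By \eqref{eq:allowed}, one of them is $r$-allowed. For that $r$, the set $A$ covers $x$ modulo $m$ unless $\varphi(w_r)\in F_0$. Each value of $w_r$ arises from at most $|c_r|$ residues $x$, so again all but $O(m^{1/s})$ elements are covered.

In both cases Proposition~\ref{prop:basic}(i) completes the proof.
\end{proof}

\subsection{Non-invariant equations}

Here no check digits are needed. The frame can be replaced by coordinate axes, and the separating coordinates become plain congruences.

\begin{proof}[Proof of Theorem~\ref{thm:noninv}]
We may assume that $m$ is large. Put $\Pi=c_1\cdots c_k$ and $\kappa_0=s\nc|\Pi|$. The states are now the pairs $e=(R,i)$, where $R$ is a $2$-subset of $[s]$ and $i\in[s]$. We write $i(e)=i$. The team of $R$ is $\{(R,i):i\in[s]\}$.

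For the sets $Q$ of states containing no team, choose distinct large primes $p_Q$, depending only on $E$. We claim that there are maps $\xi_Q:Q\to\Z_{p_Q}$ such that
\begin{equation}\label{eq:xi}
\sum_{l=1}^kc_l\frac{\Pi}{c_{i(e_l)}}\,\xi_Q(e_l)\not\equiv\kappa m\pmod{p_Q}
\qquad\text{for all }e_1,\dots,e_k\in Q,\ |\kappa|\le\kappa_0 .
\end{equation}
In this linear form, $\xi_Q(e)$ has coefficient $\sigma_{I}\Pi/c_{i(e)}$, where $I=\{l:e_l=e\}$. These sums $\sigma_I$ add up to $\sigma_{[k]}\ne0$, so the form is non-zero modulo $p_Q$. A random $\xi_Q$ thus violates each of the $O(1)$ conditions with probability $1/p_Q$, and the claim follows.

Let $M=\prod p_Q$. Choose distinct primes $n_1,\dots,n_s$ between $\frac12(m/M)^{1/s}$ and $(m/M)^{1/s}$. Let $U_j\subseteq\Z_{n_j}$ consist of the residues $y$ such that $c_l(\Pi/c_j)y\equiv\kappa m$ for some $l\in[k]$ and $|\kappa|\le\kappa_0$. Then $|U_j|=O(1)$. For $e=(R,i)$ let $Y_e$ be the set of integers $y$ with $|y|\le sm$ such that
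\[
n_j\mid y\ \ (j\ne i),\qquad y\equiv\xi_Q(e)\ (\mathrm{mod}\ p_Q)\ \ (Q\ni e),\qquad y\bmod n_i\notin U_i\ \text{ if }i\in R .
\]
Put $A=\bigcup_ec_{i(e)}^{-1}Y_e\subseteq\Z_m$. Then $|A|\ll m^{1/s}$.

A solution in $A$ gives states $e_l$ and integers $y_l\in Y_{e_l}$ with
\[
\sum_{l=1}^kc_l\frac{\Pi}{c_{i(e_l)}}\,y_l=\kappa m,\qquad|\kappa|\le\kappa_0 .
\]
By \eqref{eq:xi}, the states include the team of some $R$. Only one further state is present, so some $j\in R$ equals $i(e_l)$ for exactly one $l$, and $e_l=(R,j)$. Reducing modulo $n_j$ gives $y_l\bmod n_j\in U_j$, a contradiction. Hence $A$ is free.

For $x\in\Z_m$ let $w\in[0,m)$ represent $-c_kx$. With $O(m^{1/s})$ exceptions, there are two indices $j$ with $w\bmod n_j\notin U_j$. Let them form $R$. We seek $y_i\in Y_{(R,i)}$ with sum $w$. Modulo $n_j$, prescribe $y_j\equiv w$ and $y_i\equiv0$ for $i\ne j$. Modulo $p_Q$, some state of the team lies outside $Q$, so we can prescribe residues which meet the constraints and add up to $w$. Choose $y_1,\dots,y_{s-1}\in[0,Mn_1\cdots n_s)$ with the prescribed residues, and put $y_s=w-y_1-\dots-y_{s-1}$. Then $y_s$ also has its prescribed residues, and $|y_s|\le sm$. Thus $(c_1^{-1}y_1,\dots,c_s^{-1}y_s,x)$ is a solution, and $A$ covers $x$. Proposition~\ref{prop:basic}(i) completes the proof.
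\end{proof}

\section{Complete $E$-free sets in vector spaces}\label{sec:vector}

Again $E$ has genus one and $c_1,c_2<0$. For large $p$ we treat a bounded number of coordinates as integers. For each of the finitely many remaining primes we work in characteristic $p$ throughout.

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Suppose first that $p\ge p_0$, where $p_0$ is large in terms of $E$. Put $t_0=\lceil2\log_2B\rceil$. If $n<t_0$, put $t=n$. Otherwise choose $t\equiv n\pmod s$ with $t_0\le t<t_0+s$. Write $n=t+su$. Set
\[
C_0=b^{t_0+s},\qquad H=(Bh_0)^{t_0+s},
\]
and choose $D$, $\K$, $\Theta$ and $\Delta$ as in the proof of Theorem~\ref{thm:cyclic}, with $m=p$. Then $\K$ and $\Theta$ depend only on $E$.

Let $N=\lfloor p/c^+\rfloor$. Choose $d_1,\dots,d_t$ such that the numbers
\[
N_1=|\K||\Theta|B^{d_1},\qquad N_l=B^{d_l}\quad(2\le l\le t)
\]
satisfy $h_0\le N/N_l<Bh_0$. Put
\[
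\widetilde G=\Z^t\times\F_p^{su},\qquad F=\Z_{B^{d_1}}\times\dots\times\Z_{B^{d_t}}\times\F_p^{su}.
\]
We have $d_l=\log_Bp-O(1)$. If $u\ge1$, then $t\ge t_0$, so $\sum(d_l-1)\ge\log_2p$ for large $p_0$. Hence $F$ has a $C_0$-frame, by Lemma~\ref{lem:frame}(ii) or (iii).

Let $\varphi$ be the natural map, and let $\ell$ and $\pi$ be reductions of the first coordinate. Take
\[
\cR=\ker\pi\cap\Bigl(\prod_l[0,N_l)\times\F_p^{su}\Bigr),\qquad
\Omega=\Lambda\cap\Bigl(\prod_l\bigl[0,(\lfloor N/N_l\rfloor-1)N_l\bigr)\times\{0\}\Bigr).
\]
Then (A3) holds with $h=\prod_l(\lfloor N/N_l\rfloor-1)\le H$. Proposition~\ref{prop:main} gives a free set $A\subseteq[0,N)^t\times\F_p^{su}$ with $|A|\ll p^{n/s}$. As $c^+N\le p$, its image in $\F_p^n$ is free.

Lemma~\ref{lem:carry}, applied in each integer coordinate, shows that condition (ii) of the proposition holds for every $w\in W=J_N^t\times\F_p^{su}$. Each fibre of $\varphi$ meets $W$ in $O(1)$ points. Given $x\in\F_p^n$, lift $-c_1x$ and $-c_2x$ to $w_1,w_2\in W$. As in the cyclic case, the elements $-\ell(w_r)/c_r$ differ by an element of $\Delta$, so one of them is $r$-allowed. For that $r$, the element $x$ is covered unless $\varphi(w_r)\in F_0$. This leaves $O(p^{n/s})$ exceptions.

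Now let $p<p_0$ be admissible. There are finitely many such primes, so constants may depend on $p$, and we may assume that $n$ is large. Put $C_0=p$, $D=1$, $H=p^s$ and $\Delta=\{0\}$. Take $\K$ and all factors of $\Theta$ of characteristic $p$. Write
\[
\widetilde G=\F_p^n=\K\times F\times\Theta\times\F_p^{v},\qquad F=\F_p^{su},\quad0\le v<s,
\]
and let $\ell,\varphi,\pi$ be the projections. The group $F$ has a $p$-frame by Lemma~\ref{lem:frame}(i). Take $\cR=\K\times F$ and $\Omega=\Lambda=\Theta\times\F_p^v$. Every element of $\Lambda$ is reachable in both roles. Given $x$, choose $r$ such that $\ell(x)$ is $r$-allowed. Proposition~\ref{prop:main} gives a free set of size $O(p^{n/s})$, independent of $x$, which covers $x$ unless $-c_r\varphi(x)\in F_0$. Again there are $O(p^{n/s})$ exceptions.

In both cases Proposition~\ref{prop:basic}(i) completes the proof.
\end{proof}

\begin{remark}
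One may prefer to forbid only solutions in $k$ distinct elements, as in \cite{CN1}. The upper bounds of Theorems~\ref{thm:cyclic} and~\ref{thm:vector} hold under that convention too. Our set $A$ has no non-constant solution, and Proposition~\ref{prop:main} covers with $s$ distinct elements of $A$.
\end{remark}

\section{Concluding remarks}

For all the equations treated here, the smallest complete sets have the order of the counting bound. They are therefore smaller, by a factor of order $(\log N)^{1/(k-1)}$, than the random greedy prediction. Schillewaert and Verstra\"ete \cite{SV} conjecture that, for some symmetric homogeneous polynomial $f$ with $f(1,\dots,1)\ne0$, the counting bound for maximal $f$-free subsets of $\F_p$ is off by an unbounded factor. Theorem~\ref{thm:noninv} shows that such a polynomial cannot be linear. Our constants are very large, and we have not tried to optimize them.

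The method does not cover invariant equations that split into two invariant equations. These include the Sidon equation, for which see \cite{Ruzsa1998}, and the equations defining $B_h$ sets. They have non-constant trivial solutions, which the separating coordinates cannot exclude. Products of free sets may also fail to be free, so the frames of Lemma~\ref{lem:frame} are not available. It would be interesting to know whether the counting bound gives the right order for all of these equations as well.

\end{document}
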